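\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lval}{\underline{\val}}
\newcommand{\uval}{\overline{\val}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\emm}{\widetilde{\mathcal{M}}}
\newcommand{\bmon}{\mathcal{N}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\PSPACE}{\textsc{Pspace}}

\title{Maxmin Reachability is \PSPACE-Complete for\\ Half-Blind Games without Forced Leaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
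In a half-blind stochastic game a blind maximizer chooses a word and a perfectly informed minimizer responds. Kelmendi and Gimbert proved that for leaktight games one can decide whether the maxmin probability of ending in a final state is $1$. We show that this problem is \PSPACE-complete, and that it remains so on a strictly larger class, the games without forced leaks, which can itself be recognized in polynomial space. For leaktight games we also compute the maxmin value to any precision. Finally we answer two questions of Kelmendi and Gimbert in the negative. With mixed strategies the value $1$ problem is undecidable for leaktight games, and in such games finite memory does not suffice for the minimizer, even approximately.
\end{abstract}

\section{Introduction}

A controller that observes nothing can only commit to a sequence of actions. If its environment is purely random, the resulting model is a probabilistic automaton. If the environment also contains an adversary who sees everything, it is a half-blind stochastic game. The maxmin reachability problem asks whether the controller has words that end in a final state with probability arbitrarily close to $1$, whatever the adversary does. It is undecidable already for automata~\cite{GO10}.

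For \emph{leaktight} automata the problem is decidable and \PSPACE-complete~\cite{FGO12,FGKO15}. Kelmendi and Gimbert~\cite{KG16} extended decidability to leaktight half-blind games. Their algorithm builds the belief monoid, whose elements are sets of Boolean matrices, so the evident bound on its size is doubly exponential. They state no complexity bound. Their hypothesis excludes every leak that the two players could create together, and it can fail even when the maximizer has a single action. They leave open the value $1$ problem for mixed strategies, and conjecture that in leaktight games finite memory is as good as infinite memory for the minimizer.

\textbf{Our results.} We weaken the hypothesis and determine the complexity.
\begin{enumerate}
\item We define \emph{forced leaks}, which are leaks that the minimizer cannot avoid. The games without forced leaks include all leaktight games and all games in which the maximizer has one action. They form a strictly larger class than the leaktight games, and membership is decidable in polynomial space (Theorem~\ref{thm:class}).
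\item On this class maxmin reachability is \PSPACE-complete, and hardness holds for leaktight games. The maxmin value is less than $1$ exactly when a bounded number of lucky random moves lets the minimizer defeat every word (Theorem~\ref{thm:main}).
\item The maxmin value of a leaktight game can be computed to any precision (Theorem~\ref{thm:value}). For the larger class this is impossible (Proposition~\ref{prop:noapprox}).
\item With mixed strategies, the value $1$ problem is undecidable for leaktight games, and the finite-memory conjecture is false (Theorem~\ref{thm:mixed}).
\end{enumerate}

\textbf{Comparison with previous work.} The use of factorization trees for such questions goes back to Simon~\cite{Sim94} and, for probabilities, to~\cite{FGO12}. Lemma~\ref{lem:lower} is the lower bound lemma of~\cite{FGO12}, and the way we take a limit before a power in Lemma~\ref{lem:realize} follows their consistency proof. The new ingredients are the characterization by lucky moves, the notion of forced leak, and a monoid that summarizes all answers of the minimizer by two maps on sets of states. This monoid occurs only in the proof. The algorithm just updates one counter per state.

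Counting lucky moves yields an alternating distance automaton. Barcel\'o, Figueira and Romero~\cite{BFR19} proved that limitedness of such automata is in \PSPACE. We need an explicit bound that does not depend on the alphabet, and obtain it by the game argument of Boja\'nczyk~\cite{Boj15}. As a consequence, a maxmin value below $1$ is at most $1-\nu^{2^{O(n\log n)}}$, where $n$ is the number of states and $\nu$ the least positive one-round probability. The corresponding bound for automata in~\cite{FGO12} has one more exponential. The negative results use the simulation of random moves by the two players from~\cite{CDGH15}, and the amplification by restarts familiar from~\cite{GO10}. Values have recently been shown approximable for other classes with hidden states~\cite{CLSZ26,FGKPV26}, under different hypotheses.

\textbf{Outline of the paper.} Section~\ref{sec:games} recalls the model and Section~\ref{sec:algo} presents the algorithm. Section~\ref{sec:trees} uses decomposition trees to show that in a leaktight game only a few rounds need to be random. Section~\ref{sec:leaks} introduces forced leaks, and Section~\ref{sec:correct} proves the main theorem. Section~\ref{sec:value} computes the value, and Section~\ref{sec:strategies} treats mixed strategies and memory.

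\section{Half-Blind Games and the Maxmin Reachability Problem}\label{sec:games}

A half-blind game consists of finite sets of states $S_1,S_2$ and of actions $A_1,A_2$, distributions $p(s,a)$ on $S_2$ for $(s,a)\in S_1\times A_1$, distributions $p(t,b)$ on $S_1$ for $(t,b)\in S_2\times A_2$, an initial state $s_0\in S_1$ and a set $F\subseteq S_1$ of final states. In algorithmic statements the probabilities are rational. We write $Q=S_1$, $n=|Q|$ and $B=Q\setminus F$.

The maximizer chooses a word $w\in A_1^*$, and one round is played for each letter. In a round with letter $a$ the play moves from $s$ to a state $t$ drawn from $p(s,a)$. The minimizer then picks $b$, and the next state is drawn from $p(t,b)$. Her strategy $\tau$ may randomize and may depend on the whole history. Let $\PP^{w,\tau}(F)$ be the probability that the last state is final. The \emph{maxmin reachability problem} asks whether
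\[
\lval=\sup_w\inf_\tau\PP^{w,\tau}(F)
\]
equals $1$. A game is \emph{deterministic} if all its distributions are point masses. A probabilistic automaton is a game with $|A_2|=1$.

\subsection{Joint Words}

A \emph{joint letter} is a pair $(a,\beta)$ with $a\in A_1$ and $\beta:S_2\to A_2$. It defines the stochastic matrix
\[
P_{(a,\beta)}(s,s')=\sum_{t\in S_2}p(s,a)(t)\,p(t,\beta(t))(s').
\]
Let $\nu$ be the least positive entry of these matrices. For a joint word $v$, let $P_v$ be the product of the matrices of its letters. We say that $v$ \emph{lies over} $w$ if its first components spell $w$.

For $y\in\mathbb{R}^Q$ put $L_ay=\max_\beta P_{(a,\beta)}y$, and let $L_{a_1\cdots a_m}=L_{a_1}\circ\cdots\circ L_{a_m}$. Maxima and inequalities between vectors are taken coordinatewise. A single $\beta$ attains the maximum in all coordinates, because the best action can be chosen separately in each $t\in S_2$. By backward induction, $L_wy(s)$ is the largest expectation of $y$ at the last state that the minimizer can obtain from $s$ against $w$. Moreover $L_wy=P_vy$ for some $v$ over $w$, depending on $y$. In particular
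\begin{equation}\label{eq:val}
1-\lval=\inf_w L_w\one_B(s_0).
\end{equation}
Each $L_w$ is monotone and commutes with adding a constant, so it is nonexpansive in the supremum norm.

The joint letters are the alphabet of a probabilistic automaton. All notation introduced for words therefore also applies to joint words, with $L_v=P_v$.

\subsection{Leaktight Games}

Let $E$ be an idempotent Boolean $Q\times Q$ matrix. A state $r$ is \emph{$E$-recurrent} if $E(r,t)=1$ implies $E(t,r)=1$. The matrix $E^\#$ keeps the edges of $E$ that end in an $E$-recurrent state. The \emph{extended Markov monoid} $\emm$ is the least set of pairs of Boolean matrices with the following properties. It contains the identity pair, and the pair $(U,U)$ whenever $U$ is the support of the matrix of a joint letter. It is closed under componentwise product, and under the operation $(E,\tE)^\#=(E^\#,\tE)$ on idempotent pairs.

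By induction, every $(U,\tU)\in\emm$ satisfies $U\le\tU$, and $U$ has no zero row. If $(E,\tE)\in\emm$ is idempotent, then every state has an $E$-edge to an $E$-recurrent state, and $E(r,r)=1$ for every $E$-recurrent $r$.

\begin{definition}[\cite{FGO12,KG16}]
An idempotent $(E,\tE)\in\emm$ is a \emph{leak} if there are $E$-recurrent states $r,r'$ with $E(r,r')=0$ and $\tE(r,r')=1$. The game is \emph{leaktight} if $\emm$ contains no leak.
\end{definition}

In~\cite{KG16} the requirement is that no element of the extended belief monoid contains a leak. This is the same condition, since those elements are subsets of $\emm$ that cover $\emm$. Indeed, their union contains the generators and is closed under products. If an idempotent $e$ lies in an element $\mathbf u$, then it lies in an idempotent power $\mathbf u^m$, and $e^\#=ee^\#e$ lies in $(\mathbf u^m)^\#$.

Deterministic games are leaktight. In such a game every element of $\emm$ has the form $(U,U)$ with $U$ the graph of a function, because an idempotent function satisfies $U^\#=U$.

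\section{The Budget Algorithm}\label{sec:algo}

We handicap the minimizer by giving her a budget $k$. In at most $k$ rounds of her choice, the outcome is drawn at random as usual. In every other round it is the worst possible outcome for her.

\subsection{Budgets}

Put $W_ay(s)=\max_\beta\min\{y(s') : P_{(a,\beta)}(s,s')>0\}$. Let $L^k_w$ be the identity when $w$ is empty, and
\[
L^0_{aw}y=W_aL^0_wy,\qquad
L^k_{aw}y=\max\{W_aL^k_wy,\;L_aL^{k-1}_wy\}\quad(k\ge1).
\]
For $X\subseteq Q$ define
\[
T^k_w(X)=\{s : L^k_w\one_X(s)>0\},\qquad
\kappa_w(s,X)=\min\{k : s\in T^k_w(X)\},
\]
with $\min\emptyset=\infty$. Let $\Pre_a(X)$ be the set of states $s$ with $P_{(a,\beta)}(s,X)=1$ for some $\beta$. Let $\Pos_a(X)$ be the set of states $s$ with $P_{(a,\beta)}(s,X)>0$ for some $\beta$. Taking supports in the recursion gives
\begin{equation}\label{eq:T}
T^k_{aw}(X)=\Pre_a\big(T^k_w(X)\big)\cup\Pos_a\big(T^{k-1}_w(X)\big),
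\end{equation}
where $T^{-1}_w(X)=\emptyset$. Thus $\kappa_w(s,X)$ is the number of \emph{lucky rounds} that the minimizer needs in order to force the play into $X$. In a lucky round she picks the outcome, and in the other rounds it is picked against her.

\begin{lemma}\label{lem:basic}
The following hold in every game.
\begin{enumerate}
\item $L^k_w$ is monotone and commutes with adding a constant. Moreover $L^k_w\le L^{k+1}_w\le L_w$ and $L^1_a=L_a$.
\item $L^j_uL^k_w\le L^{j+k}_{uw}$, $\;T^j_uT^k_w\subseteq T^{j+k}_{uw}$ and $T^0_uT^0_w=T^0_{uw}$. Moreover $T^0_a=\Pre_a$ and $T^1_a=\Pos_a$.
\item If $v$ lies over $w$, then $L^k_v\le L^k_w$ and $T^k_v\subseteq T^k_w$.
\item If $s\in T^k_w(X)$, then $L_w\one_X(s)\ge\nu^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 3 follow by induction on $|w|$, using $W_a\le L_a$. Item 2 follows by induction on $|u|$ from the recursion and from~\eqref{eq:T}. For item 4, note that every entry of $W_ay$ is an entry of $y$. For $y\ge0$, every positive entry of $L_ay$ is at least $\nu$ times the least positive entry of $y$. Hence the positive entries of $L^k_w\one_X$ are at least $\nu^k$, and item 1 applies.
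\end{proof}

\subsection{A Bound on Sufficient Budgets}

An \emph{alternating distance automaton} has a finite alphabet, a finite set of states $V$, and initial and target sets $I,Z\subseteq V$. For each state $q$ and letter $a$ it has a set of \emph{options} $(D,c)$, where $\emptyset\ne D\subseteq V$ and $c\in\{0,1\}$. The cost of the empty word is $0$ on $Z$ and $\infty$ elsewhere, and
\[
\cost_{aw}(q)=\min_{(D,c)}\Big(c+\max_{q'\in D}\cost_w(q')\Big),
\]
where $(D,c)$ ranges over the options of $(q,a)$. The \emph{value} of $w$ is $\min_{q\in I}\cost_w(q)$.

By~\eqref{eq:T}, $\kappa_w(\cdot,X)$ is the cost in such an automaton with states $Q$ and target $X$. For each $\beta$, let $D$ be the support of $P_{(a,\beta)}(s,\cdot)$. The options of $(s,a)$ are the pairs $(D,0)$ and the pairs $(\{s'\},1)$ with $s'\in D$.

\begin{lemma}\label{lem:bound}
There is an explicit function $K(N)=2^{O(N\log N)}$ with the following property. If the values of an alternating distance automaton with $N$ states are bounded by an integer, then they are bounded by $K(N)$.
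\end{lemma}

\begin{proof}
We apply the argument of~\cite{Boj15} to words read from right to left. Spoiler and Prover play the following game. Put $Z_0=Z$. In round $i\ge1$ Spoiler picks a letter $a_i$. Prover picks a set $Z_i\subseteq V$ that meets $I$, and for each $q\in Z_i$ an option $(D,c)$ of $(q,a_i)$ with $D\subseteq Z_{i-1}$. He draws an edge of weight $c$ from $(q',i-1)$ to $(q,i)$ for every $q'\in D$. Prover wins if he can always move and every infinite path has finite weight.

Suppose all values are at most $k$. Then $Z_0$ meets $I$, and Prover wins by choosing $Z_i=\{q:\cost_{a_i\cdots a_1}(q)\le k\}$ together with optimal options. Along an edge the cost grows by at least the weight, so all paths have weight at most $k$.

A nondeterministic B\"uchi automaton with $2N$ states can read the successive layers of edges and guess a path of infinite weight. It has an equivalent deterministic parity automaton with $2^{O(N\log N)}$ states, whatever the alphabet~\cite{Pit07}. Call \emph{position} after round $i$ the pair formed by $Z_i$ and the state of this automaton. There are $m=2^{O(N\log N)}$ positions. Finite parity games are positionally determined~\cite{EJ91}, so Prover has a winning strategy that depends only on the position and on Spoiler's letter.

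Under this strategy every path has weight at most $mN$. Otherwise two edges of weight $1$ on one path end in vertices $(q,i)$ and $(q,j)$, with $i<j$ and with equal positions after rounds $i$ and $j$. By repeating $a_{i+1},\dots,a_j$ forever, Spoiler would then obtain a path of infinite weight.

Finally, by induction on $i$, $\cost_{a_i\cdots a_1}(q)$ is at most the largest weight of a path ending in $(q,i)$, for every $q\in Z_i$. Since $Z_i$ meets $I$, all values are at most $mN$.
\end{proof}

To test whether the values are unbounded, it is therefore enough to guess a word from right to left while storing its costs truncated at $K(N)+1$. The truncated costs of $aw$ are determined by those of $w$, and they occupy $O(N^2\log N)$ bits. By Savitch's theorem the test runs in polynomial space, provided that letters can be stored and options enumerated in polynomial space.

\subsection{The Algorithm}

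Algorithm~\ref{alg} is this test for the function $w\mapsto\kappa_w(s_0,B)$. It accepts if and only if this function is not bounded by an integer. It runs in polynomial space and reads only the supports of the transitions.

\begin{algorithm}[ht]
\caption{The budget algorithm (nondeterministic).}\label{alg}
$c(s)\gets0$ for $s\in B$, and $c(s)\gets K(n)+1$ for $s\in F$\;
\While{$c(s_0)\le K(n)$}{
guess a letter $a$\;
simultaneously for all $s$, set $c(s)$ to the minimum of $K(n)+1$ and of $\gamma+\max_{s'\in D}c(s')$ over the options $(D,\gamma)$ of $(s,a)$\;
}
accept\;
\end{algorithm}

\section{Decomposition Trees}\label{sec:trees}

A \emph{$\#$-monoid} is a finite monoid with a map $e\mapsto e^\#$ from idempotents to idempotents such that $(e^\#)^\#=e^\#$ and $ee^\#=e^\#e=e^\#$. The extended Markov monoid is an example~\cite{FGO12,KG16}.

Assign an element of a $\#$-monoid to each letter of an alphabet. In a \emph{decomposition tree} every node carries a word and an element of the monoid, called its \emph{type}. A leaf carries a letter and the element assigned to it. An inner node carries the concatenation of the words of its children, and is of one of two kinds.
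\begin{itemize}
\item A \emph{product node} has two or three children. Its type is the product of their types.
\item An \emph{iteration node} has at least four children, all of the same idempotent type $e$. Its type is $e^\#$.
\end{itemize}
We use the following variant of Simon's factorization forest theorem.

\begin{theorem}[\cite{Sim94,Col13,FGO12}; in this form {\cite[Theorem 2]{KG16}} with $k=4$]\label{thm:tree}
For every $\#$-monoid there is an $h$ such that every nonempty word is carried by the root of a decomposition tree of height at most $h$.
\end{theorem}

For the rest of this section the game is leaktight. We consider trees of joint words over $\emm$, of height at most $h$. Our aim is the following theorem.

\begin{theorem}\label{thm:few}
In a leaktight game, for every $\epsilon>0$ there is a $k$ such that
\[
P_vy\le L^k_vy+\epsilon\qquad\text{and}\qquad L_wy\le L^k_wy+\epsilon
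\]
for all joint words $v$, all words $w$ and all $y\in[0,1]^Q$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lem:return}
Let $(E,\tE)\in\emm$ be idempotent, let $r$ be $E$-recurrent, and put $R_r=\{t:\tE(r,t)=1\}$. Then $r\in R_r$, no $\tE$-edge leaves $R_r$, and $E(t,r)=1$ for all $t\in R_r$.
\end{lemma}

\begin{proof}
The first two claims hold because $E\le\tE$ and $\tE$ is transitive. Given $t\in R_r$, choose an $E$-recurrent $r'$ with $E(t,r')=1$. Then $\tE(r,r')=1$, so $E(r,r')=1$ since there is no leak. Recurrence of $r$ gives $E(r',r)=1$, and hence $E(t,r)=1$.
\end{proof}

\begin{lemma}[\cite{FGO12}]\label{lem:lower}
Let $\eta=\nu^{3^h}$. If a node carries $v$ and has type $(U,\tU)$, then $\tU$ is the support of $P_v$, and $P_v(s,t)\ge\eta$ whenever $U(s,t)=1$.
\end{lemma}

\begin{proof}
The claim on $\tU$ is immediate by induction. We prove the bound $\nu^{3^g}$ for nodes of height at most $g$. Leaves and product nodes are clear. Consider an iteration node whose children have type $(E,\tE)$ and satisfy a bound $\mu$. If $E^\#(s,t)=1$, then $t$ is $E$-recurrent, and the first child leads from $s$ to $t$ with probability at least $\mu$. By Lemma~\ref{lem:return}, the middle children keep the play in $R_t$, and the last child leads from any state of $R_t$ to $t$ with probability at least $\mu$. So $P_v(s,t)\ge\mu^2$.
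\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The second inequality follows from the first, by choosing $v$ over $w$ with $P_vy=L_wy$ and applying Lemma~\ref{lem:basic}(3). The first is trivial for the empty word. For the other words we show by induction on $g\le h$ that, for every $\epsilon$, a single $k$ works for all nodes of height at most $g$. For leaves take $k=1$.

Given $\epsilon$, choose $J\ge2$ such that $\theta=(1-\eta)^J\le\epsilon/4$, and put $\epsilon'=\epsilon/(4J)$. Let $k'$ work with error $\epsilon'$ for the nodes of smaller height. We claim that $k=2Jk'$ works. By Lemma~\ref{lem:basic}, the concatenation $x$ of $j$ consecutive children satisfies
\begin{equation}\label{eq:concat}
P_xy\le L^{jk'}_xy+j\epsilon'\qquad(y\in[0,1]^Q).
\end{equation}
This settles all nodes with at most $2J$ children.

Any other node is an iteration node. Let $(E,\tE)$ be the type of its children. Write its word as $v=v'v''v'''$, where $v'$ consists of the first $J$ children and $v'''$ of the last $J$. Let $R$ be the union of the sets $R_r$ over all $E$-recurrent states $r$.

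Each child leads from every state into $R$ with probability at least $\eta$, and never leaves $R$. Hence $P_{v'}(s,R)\ge1-\theta$ for all $s$.

From a state of $R_r$, each child stays in $R_r$ and reaches $r$ with probability at least $\eta$. Its matrix therefore multiplies the oscillation of a vector on $R_r$ by at most $1-\eta$. So $z=P_{v'''}y$ has oscillation at most $\theta$ on each $R_r$. For $s\in R_r$, both $P_{v''}z(s)$ and $L^0_{v''}z(s)$ lie between the minimum and the maximum of $z$ on $R_r$. Thus $P_{v''}z\le L^0_{v''}z+\theta$ on $R$.

Combining these facts with~\eqref{eq:concat} and Lemma~\ref{lem:basic}, we get
\[
P_vy\le P_{v'}L^0_{v''}P_{v'''}y+2\theta
\le L^{Jk'}_{v'}L^0_{v''}L^{Jk'}_{v'''}y+2\theta+2J\epsilon'
\le L^k_vy+\epsilon.\qedhere
\]
\end{proof}

\section{Forced Leaks}\label{sec:leaks}

A leak is produced by one particular behaviour of the minimizer. If she has another way of waiting that loses no probability, the leak is harmless for our problem. We exclude only the situations where she has no such alternative.

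\begin{definition}\label{def:forced}
A \emph{forced leak} is a triple $(X,Y,C)$ with $Y\subseteq X\subseteq Q$ and $\emptyset\ne C\subseteq X\setminus Y$ such that, for every $d$, there are a word $u$ and a joint word $v$ over $u$ satisfying
\begin{itemize}
\item[(F1)] $T^d_u(X)\subseteq X$ and $T^d_u(Y)\subseteq Y$;
\item[(F2)] $T^0_u(X)\subseteq Y$;
\item[(F3)] $C\cap T^d_v(Q\setminus C)=\emptyset$.
\end{itemize}
\end{definition}

By (F1), entering $X$ or $Y$ from outside takes more than $d$ lucky rounds. By (F3), leaving $C$ under $v$ also takes more than $d$ lucky rounds, so $C$ looks closed. Yet by (F2), no answer to $u$ leads surely from $C$ into $X$. Note that (F2) forces $u$ to be nonempty.

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item Whether a game has a forced leak is decidable in polynomial space.
\item A leaktight game has no forced leak.
\item A game with $|A_1|=1$ has no forced leak, and some of these games are not leaktight.
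\end{enumerate}
\end{theorem}

\begin{proof}
(1) Enumerate the triples $(X,Y,C)$. For each, form an alternating distance automaton over the joint letters from four disjoint copies of $Q$. On a joint word $v$ over $u$, the copies behave as follows.
\begin{itemize}
\item The first computes $\kappa_u(\cdot,X)$ and has initial set $Q\setminus X$.
\item The second computes $\kappa_u(\cdot,Y)$ and has initial set $Q\setminus Y$.
\item The third is like the first without the options of weight $1$, and has initial set $Q\setminus Y$. Its cost is $0$ on $T^0_u(X)$ and $\infty$ elsewhere.
\item The fourth computes $\kappa_v(\cdot,Q\setminus C)$ and has initial set $C$.
\end{itemize}
The value of $v$ exceeds $d$ exactly when (F1)--(F3) hold. So the triple is a forced leak if and only if the values are unbounded, which we test as explained after Lemma~\ref{lem:bound}.

(2) Suppose a leaktight game has a forced leak $(X,Y,C)$. Take $\eta$ from Lemma~\ref{lem:lower}, and let $d$ be the budget given by Theorem~\ref{thm:few} for $\epsilon=\eta/2$. Let $u,v$ satisfy (F1)--(F3). Since $T^d_v\subseteq T^d_u$, we obtain $P_v(s,X)<\eta$ for $s\notin X$, and $P_v(s,Q\setminus C)<\eta$ for $s\in C$.

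Let $(U,\tU)$ be the type of the root of a tree for $v$ of height at most $h$. By Lemma~\ref{lem:lower}, no $U$-edge enters $X$ from outside and no $U$-edge leaves $C$. The same holds for $E$, where $(E,\tE)=(U,\tU)^m$ is an idempotent power. Hence $C$ contains an $E$-recurrent state $r$, and $R_r\subseteq X$ by Lemma~\ref{lem:return}. As $\tE$ is the support of $P_{v^m}$, we have
\[
r\in T^0_{v^m}(X)\subseteq(T^0_u)^m(X)\subseteq Y,
\]
by (F2) and $Y\subseteq X$. This contradicts $C\cap Y=\emptyset$.

(3) Let $A_1=\{a\}$, $f=\Pre_a$ and $g=\Pos_a$. Choose $\omega\ge1$ such that the maps $f^\omega$ and $g^\omega$ are idempotent. Suppose $(X,Y,C)$ is a forced leak, and take $u=a^m$ and $v=v_1\cdots v_m$ for $d=2\omega$.

Let $\ell\le\min(m,d)$. By (F3) and Lemma~\ref{lem:basic}(2), every state reachable from $C$ under $v_1\cdots v_\ell$ can reach $C$ under $v_{\ell+1}\cdots v_m$. Hence
\begin{equation}\label{eq:unary}
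C\subseteq f^\ell g^{m-\ell}(C).
\end{equation}
If $m\le d$, then $\ell=m$ gives $C\subseteq f^m(X)\subseteq Y$, a contradiction. Otherwise choose $r\in[\omega,2\omega)$ with $r\equiv m\pmod\omega$, and put $H=f^\omega g^r(C)$. Taking $\ell=\omega$ in~\eqref{eq:unary} gives $C\subseteq H$. By (F1),
\[
H=f^{m-r}g^r(C)\subseteq T^r_u(C)\subseteq X.
\]
Since $f^\omega(H)=H$, condition (F2) gives $H=(f^m)^\omega(H)\subseteq Y$. This is again a contradiction.

For the last claim, let the minimizer choose the letters of the leaky automaton in~\cite[Figure 3]{KG16}. Here $Q=\{c,r,s\}$, and the only letter moves each state to a copy of it in $S_2$. Action $\alpha$ leads from $c$ to $c$ or $r$ with equal probability, and from $r$ to $r$. Action $\alpha'$ leads from $c$ to $s$ and from $r$ to $c$. The state $s$ is absorbing. If $e,e'\in\emm$ correspond to the two constant maps $\beta$, then $(e^\#e')^2$ is a leak from $c$ to $s$.
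\end{proof}

\section{Correctness of the Budget Algorithm}\label{sec:correct}

We can now state the main result.

\begin{theorem}\label{thm:main}
For a half-blind game without forced leaks, the following are equivalent:
\begin{itemize}
\item[(a)] $\lval=1$;
\item[(b)] no integer bounds $\kappa_w(s_0,B)$ for all words $w$;
\item[(c)] Algorithm~\ref{alg} accepts.
\end{itemize}
If they fail, then $\lval\le1-\nu^{K(n)}$. Maxmin reachability is \PSPACE-complete, both for games without forced leaks and for leaktight games.
\end{theorem}

The equivalence of (b) and (c) and the space bound were shown in Section~\ref{sec:algo}. It remains to prove soundness, completeness and hardness.

\subsection{Soundness}

We show that (b) implies (a). Consider pairs $(\Phi,\Psi)$ of monotone maps $2^Q\to2^Q$ with $\Psi\subseteq\Phi$ pointwise, multiplied by componentwise composition. For an idempotent pair define
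\[
(\Phi,\Psi)^\#=(\Phi\Psi\Phi,\Psi).
\]
Here $\Phi$ describes what the minimizer can reach with a bounded budget, and $\Psi$ what she can reach surely. Against a long repetition she uses luck to reach a place where she can wait surely, and uses luck again at the end.

For an idempotent pair, any composition of copies of $\Phi$ and $\Psi$ that begins and ends with $\Phi$ and contains a $\Psi$ equals $\Phi\Psi\Phi$. To see this, replace all inner factors by $\Psi$ for one inclusion, and all factors but one $\Psi$ by $\Phi$ for the other. Also $\Psi=\Psi\Psi\Psi\subseteq\Phi\Psi\Phi$. The axioms of a $\#$-monoid follow. Let $\bmon$ be the $\#$-monoid generated by the pairs $(\Pos_a,\Pre_a)$ for $a\in A_1$.

\begin{lemma}\label{lem:abstract}
In every game there is a $k$ such that, for every word $w$, some $(\Phi,\Psi)\in\bmon$ satisfies $\Phi\subseteq T^k_w$.
\end{lemma}

\begin{proof}
For the empty word take the identity. For other words take a decomposition tree over $\bmon$ of height at most $h$, as given by Theorem~\ref{thm:tree}. We claim that a node of height at most $g$, with word $u$ and type $(\Phi,\Psi)$, satisfies $\Psi=T^0_u$ and $\Phi\subseteq T^{3^g}_u$. For leaves and product nodes this is Lemma~\ref{lem:basic}(2). If an iteration node has children $u_1,\dots,u_m$ of type $(\Phi,\Psi)$, then $T^0_u=\Psi^m=\Psi$ and
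\[
\Phi\Psi\Phi\subseteq T^{3^{g-1}}_{u_1}\,T^0_{u_2\cdots u_{m-1}}\,T^{3^{g-1}}_{u_m}\subseteq T^{3^g}_u.
\]
So $k=3^h$ works.
\end{proof}

Say that $u$ \emph{realizes $(\Phi,\Psi)$ within $\epsilon$} if $T^0_u=\Psi$ and $L_u\one_Z\le\one_{\Phi(Z)}+\epsilon$ for all $Z\subseteq Q$. The next lemma is the only place in this proof where the hypothesis on leaks is used.

\begin{lemma}\label{lem:realize}
If the game has no forced leak, then for every $\epsilon>0$, every element of $\bmon$ is realized within $\epsilon$ by some word.
\end{lemma}

\begin{proof}
The empty word and the letters realize the identity and the generators within $0$. If $u$ and $u'$ realize two elements within $\epsilon$, then $uu'$ realizes their product within $2\epsilon$.

It remains to treat $(\Phi,\Psi)^\#$, where $(\Phi,\Psi)$ is idempotent and is realized by words $u_i$ within $\epsilon_i\to0$. The maps $L_{u_i}$ are nonexpansive on $[0,1]^Q$. By the Arzel\`a--Ascoli theorem we may assume that they converge uniformly to a map $\Lambda$. This map is monotone and nonexpansive, and $\Lambda\one_Z\le\one_{\Phi(Z)}$ for all $Z$.

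Fix $Z$, and put $X=\Phi(Z)$ and $Y=\Phi\Psi\Phi(Z)$. Then
\[
Y\subseteq X,\qquad\Phi(X)=X,\qquad\Phi(Y)=Y,\qquad\Psi(X)\subseteq Y.
\]
Since $\Lambda\one_X\le\one_X$, the vectors $\Lambda^j\one_X$ decrease to a fixed point $z\le\one_X$ of $\Lambda$. We claim that $z$ vanishes outside $Y$.

Suppose not. Let $\gamma>0$ be the maximum of $z$ on $Q\setminus Y$, and let $C\subseteq X\setminus Y$ be the set of states outside $Y$ where it is attained. Choose $v_i$ over $u_i$ with $P_{v_i}z=L_{u_i}z$. For $s\in C$ we have
\[
P_{v_i}z(s)\to\Lambda z(s)=\gamma
\qquad\text{and}\qquad
P_{v_i}(s,Y)\le L_{u_i}\one_Y(s)\le\epsilon_i\to0.
\]
As $z<\gamma$ outside $Y\cup C$, it follows that $P_{v_i}(s,C)\to1$.

Given $d$, choose $i$ such that $\epsilon_i<\nu^d$ and $P_{v_i}(s,Q\setminus C)<\nu^d$ for all $s\in C$. By Lemma~\ref{lem:basic}(4), the words $u_i$ and $v_i$ satisfy (F1) and (F3). Condition (F2) holds because $T^0_{u_i}(X)=\Psi(X)\subseteq Y$. So $(X,Y,C)$ is a forced leak. This contradiction proves the claim.

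There are finitely many sets $Z$, so for some $j$ we have
\[
\Lambda^{j+1}\one_Z\le\Lambda^j\one_{\Phi(Z)}\le\one_{\Phi\Psi\Phi(Z)}+\epsilon/2\qquad\text{for all }Z.
\]
For this fixed $j$, the maps $L_{u_i^{j+1}}$ converge to $\Lambda^{j+1}$, and $T^0_{u_i^{j+1}}=\Psi$. Hence $u_i^{j+1}$ realizes $(\Phi,\Psi)^\#$ within $\epsilon$ for large $i$.
\end{proof}

Now assume (b), and take $k$ from Lemma~\ref{lem:abstract}. Some word $w$ has $s_0\notin T^k_w(B)$, so some $(\Phi,\Psi)\in\bmon$ has $s_0\notin\Phi(B)$. By Lemma~\ref{lem:realize}, for every $\epsilon>0$ there is a word $u$ with $L_u\one_B(s_0)\le\epsilon$. By~\eqref{eq:val}, $\lval=1$.

\subsection{Completeness}

If (b) fails, then $\kappa_w(s_0,B)\le K(n)$ for all $w$, by Lemma~\ref{lem:bound}. Lemma~\ref{lem:basic}(4) and~\eqref{eq:val} give $\lval\le1-\nu^{K(n)}<1$. No hypothesis on leaks is used here, so a negative answer of the algorithm is correct for every game.

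\subsection{Hardness}

Hardness follows from the case of automata~\cite{FGO12}, but there is also a direct reduction. Take a complete nondeterministic finite automaton with one initial state. Let the maximizer choose the letters and the minimizer the transitions, and let $F$ be the set of rejecting states. This game is deterministic, hence leaktight. Its maxmin value is $1$ if the automaton rejects some word, and $0$ otherwise. Universality of nondeterministic automata is \PSPACE-complete. Together with Theorem~\ref{thm:class}(2), this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Computing the Maxmin Value}\label{sec:value}

In leaktight games, value iteration with rounding converges uniformly over all words.

\begin{theorem}\label{thm:value}
Given a leaktight game and a rational $\epsilon>0$, one can compute $\lval$ within $\epsilon$, together with a word that guarantees at least $\lval-\epsilon$.
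\end{theorem}

\begin{proof}
Fix an integer $N\ge1$. Let $x_w=\one_B$ for the empty word, and let $x_{aw}$ be $L_ax_w$ with all entries rounded down to multiples of $1/N$. There are finitely many vectors $x_w$, and they can be listed by saturation. Hence $\lambda_N=\min_wx_w(s_0)$ is computable.

The entries of $W_ax_w$ are multiples of $1/N$, and $W_a\le L_a$. Therefore $x_{aw}\ge W_ax_w$, and also $x_{aw}\ge L_ax_w-1/N$. By induction on $|w|$,
\[
L^k_w\one_B-k/N\le x_w\le L_w\one_B\qquad\text{for all }k.
\]
By~\eqref{eq:val} and Theorem~\ref{thm:few}, $\lambda_N\le1-\lval$ and $\lambda_N\to1-\lval$. Now enumerate pairs $(N,w)$ until $L_w\one_B(s_0)-\lambda_N\le\epsilon$. The search terminates, and $1-\lval$ lies between these two numbers.
\end{proof}

This theorem does not extend to the class of Theorem~\ref{thm:main}. We use the fact that no algorithm distinguishes probabilistic automata of value above $2/3$ from those of value below $1/3$~\cite{CL89,MHC03}.

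\begin{proposition}\label{prop:noapprox}
No algorithm approximates $\lval$ within $1/10$ for all games without forced leaks.
\end{proposition}

\begin{proof}
Add two absorbing final states $z$ and $\top$ to a probabilistic automaton. In every round that starts in a state other than $\top$, allow the minimizer to gamble instead of following the transition. To gamble she names a state $q\ne\top$. The play then moves to $q$ with probability $1/10$, and to $\top$ otherwise. Gambling gains her at most $1/10$. So $\lval$ is at most the value of the automaton, and at least that value minus $1/10$. An approximation within $1/10$ would distinguish the two cases above.

It remains to exclude a forced leak $(X,Y,C)$. By waiting in $z$, the minimizer ensures $\kappa_u(q,\{q'\})\le2$ for all nonempty $u$ and all $q,q'\ne\top$. By (F1), each of $X$ and $Y$ therefore contains all or none of the states other than $\top$. By (F2), if $X$ contains $z$ or $\top$, then $Y$ contains that state too. So $X=Y$, which is impossible.
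\end{proof}

\section{Mixed Strategies and Memory}\label{sec:strategies}

A \emph{mixed word} is a distribution $\sigma$ on $A_1^*$. The minimizer sees the letters as they are played. A \emph{finite-memory strategy} of the minimizer has a finite memory set with an initial distribution. In each round it draws the action and the next memory state from a distribution that depends on the current memory state and on the observed triple $(s,a,t)$. Put
\begin{gather*}
\val=\sup_\sigma\inf_\tau\PP^{\sigma,\tau}(F),\qquad
\uval=\inf_\tau\sup_w\PP^{w,\tau}(F),\\
\val^f=\inf_{\tau\text{ finite-memory}}\ \sup_w\PP^{w,\tau}(F).
\end{gather*}
Kelmendi and Gimbert ask whether their theorem extends from $\lval$ to $\val$, and conjecture that $\val=\val^f$ in leaktight games~\cite[Section 7 and Conclusion]{KG16}.

\begin{theorem}\label{thm:mixed}
For deterministic half-blind games, and hence for leaktight games, it is undecidable whether $\val=1$. Moreover, there is a deterministic half-blind game with $\val\le1/2$ and $\val^f=1$.
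\end{theorem}

\subsection{Removing the Random Moves}

The following construction is a jointly controlled lottery, as in~\cite{CDGH15}. We have to check that it respects blindness and finite memory.

\begin{lemma}\label{lem:lottery}
Let $G$ be a game with rational probabilities in which all the distributions $p(t,b)$ are point masses. One can construct a deterministic game $G'$ with
\[
\lval_G\le\val_{G'}\le\uval_G\qquad\text{and}\qquad\val^f_{G'}\ge\val^f_G.
\]
\end{lemma}

\begin{proof}
Let $m$ be a common denominator of the probabilities. Choose maps $\delta_{s,a}:\ZZ_m\to S_2$ that send the uniform distribution to $p(s,a)$. The states of $G'$ are $S_1\times\ZZ_m$ and $S_2$, its actions are $A_1\times\ZZ_m$ and $A_2\times\ZZ_m$, and its final states are $F\times\ZZ_m$. The letter $(a,i)$ leads from $(s,j)$ to $\delta_{s,a}(i+j)$. The action $(b,j)$ leads from $t$ to $(s',j)$, where $s'$ is the successor of $(t,b)$ in $G$. We add a non-final initial state and one preliminary round, in which the letter is ignored and the minimizer selects a state $(s_0,j)$.

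Let $\tau$ be a strategy in $G$. In $G'$ the minimizer can follow $\tau$ and draw each $j$ uniformly and independently. Against any word, each sum $i+j$ is then uniform and independent of the past of the projected play. So that play has the same law as in $G$, and $\val_{G'}\le\uval_G$.

Conversely, for a word $w$ of $G$, let $\widehat w$ be the mixed word obtained by prefixing a fixed letter and attaching an independent uniform $i$ to each letter of $w$. Let $\tau'$ be any strategy in $G'$. Under $\widehat w$, each sum $i+j$ is uniform and independent of the whole past, including $j$.

Define a strategy $\tau$ in $G$ that runs $\tau'$ privately, beginning with the preliminary round, and stores the current $j$. On observing $(s,a,t)$, it draws $o$ uniformly from $\delta_{s,a}^{-1}(t)$ and reports the letter $(a,o-j)$ to $\tau'$. Then
\[
\PP^{\widehat w,\tau'}_{G'}(F\times\ZZ_m)=\PP^{w,\tau}_G(F)\qquad\text{for all }w.
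\]
This gives $\val_{G'}\ge\lval_G$. If $\tau'$ has finite memory, then so does $\tau$. Since some word in the support of $\widehat w$ does at least as well as $\widehat w$ against $\tau'$, we also get $\val^f_{G'}\ge\val^f_G$.
\end{proof}

If $G$ is a probabilistic automaton, then $\lval_G$ and $\uval_G$ both equal its value, and so does $\val_{G'}$. The value $1$ problem for probabilistic automata is undecidable~\cite{GO10}. This proves the first part of Theorem~\ref{thm:mixed}.

\subsection{A Game that Requires Counting}

By Lemma~\ref{lem:lottery}, the second part follows from a game $G$ with $\uval\le1/2$ and $\val^f=1$ in which the minimizer's moves are deterministic. A game with leaks is proposed for such a separation in~\cite[Section 7]{KG16}, but its analysis lets the memory read only the letters of the maximizer. We give a different game and a proof that covers all finite-memory strategies.

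The states in $S_1$ are $x_1,x_2,y_1,y_2,d,\top,\bot$. The initial state is $d$, and $F=\{\top\}$. The states $\top$ and $\bot$ are absorbing. The minimizer has a choice in only one state $x$, where she picks $x_1$ or $x_2$. We omit her other states, each of which has a single successor. The letters are $a_1,a_2,c_1,c_2$, and for $j\in\{1,2\}$ they act as follows.
\begin{itemize}
\item Under $a_j$, the states $x_1$ and $x_2$ move to $x$ with probability $1/2$ and to $d$ otherwise. The state $y_j$ stays with probability $1/4$ and moves to $d$ otherwise. The states $y_{3-j}$ and $d$ stay.
\item Under $c_j$, the state $x_j$ moves to $\top$ and $y_j$ moves to $\bot$. The states $x_{3-j}$, $y_{3-j}$ and $d$ \emph{restart}: they move to $x$, $y_1$ or $y_2$ with probability $1/3$ each.
\end{itemize}
The first letter $c_j$ of a word surely causes a restart. A \emph{phase} runs from just after one such letter up to and including the next. Consider a phase with $n_1$ letters $a_1$ and $n_2$ letters $a_2$ that ends with $c_j$. Conditionally on its starting with a restart, it ends in $\bot$ with probability $\frac13 4^{-n_j}$. Just before $c_j$, the play is in $\{x_1,x_2\}$ with probability $\frac13 2^{-n_1-n_2}$.

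\begin{lemma}
In this game $\uval\le1/2$ and $\val^f=1$.
\end{lemma}

\begin{proof}
Let the minimizer count the letters of the current phase, and always choose a state $x_j$ with $n_j\le n_{3-j}$. A phase ending with $c_j$ can then lead to $\top$ only if $n_j\le n_{3-j}$. In that case $2^{-n_1-n_2}\le4^{-n_j}$. So in every phase $\top$ is at most as likely as $\bot$, and $\uval\le1/2$.

Now fix a strategy with finite memory set $\Gamma$. Conditionally on the play remaining in $\{x_1,x_2\}$, the pair formed by the memory and the state evolves under $a_j$ according to a stochastic matrix $\Pi_j$ on $\Gamma\times\{x_1,x_2\}$. Choose $\omega$ such that $\Pi_1^{\omega\ell}$ and $\Pi_2^{\omega\ell}$ converge as $\ell\to\infty$. Put $m=\omega\ell$ and consider the phases
\[
\varphi_1=a_1^{2m}a_2^mc_1,\qquad\varphi_2=a_1^ma_2^{2m}c_2.
\]
The matrices $\Pi_1^{2m}\Pi_2^m$ and $\Pi_1^m\Pi_2^{2m}$ have the same limit. So for large $\ell$, from every starting pair, the probability of $x_1$ under the first matrix and the probability of $x_2$ under the second add up to at least $1/2$.

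Let the maximizer play $c_1$, followed by $N$ phases chosen independently and uniformly from $\{\varphi_1,\varphi_2\}$. Whatever the memory state before the restart, a phase that starts with a restart ends in $\top$ with probability at least $\frac1{12}2^{-3m}$. It ends in $\bot$ with probability $\frac13 2^{-4m}$. Summing over the phases, the probability of $\bot$ is at most $4\cdot2^{-m}$. The probability of ending outside $\{\top,\bot\}$ tends to $0$ as $N\to\infty$. Hence this mixed word wins with probability arbitrarily close to $1$ for suitable $\ell$ and $N$, and so does some word in its support.
\end{proof}

This completes the proof of Theorem~\ref{thm:mixed}.

\section*{Conclusion}

Against deterministic strategies of the maximizer, only the leaks that the minimizer cannot avoid are an obstacle to deciding maxmin reachability. In their absence the problem is \PSPACE-complete, as it is for leaktight automata. The enlargement of the class comes from the choices of the minimizer, and we claim no new decidable class of automata. With mixed strategies, leaktightness gives neither decidability nor finite memory. We have shown that the maxmin value of a leaktight game can be approximated, but we have not determined the complexity of this approximation.

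\end{document}
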